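# Exact critical exponent of the localization transition in a non-Hermitian Aubry-André model with on-site gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the Aubry-André (AA) chain with on-site gain and loss is multifractal at its localization transition. The exponent $s$ of its inverse participation ratio (IPR) has so far been known only from numerical fits at one point of the critical line. Here we determine it exactly for the golden-mean frequency. We prove that the critical IPR is bounded above and below by constant multiples of $L^{-s}$, along the whole critical line and for every phase of the potential. The exponent $s\approx0.79703$ is given in closed form by the roots of a quartic and a quadratic polynomial. We also prove the crossover to the extended phase. For an exponential ramp in the strongly non-Hermitian limit, we derive the finite-time scaling law $\mathrm{IPR}\asymp L^{-1}R^{(s-1)/3}$.

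## I. Introduction

In one dimension a random potential localizes at any strength [1], whereas a quasiperiodic one can produce a transition. The AA model [2] is the standard example. It is commonly made non-Hermitian by nonreciprocal hopping [3] or by a complex phase in the potential, which produces gain and loss [4]. In both cases the critical line and the localization-length exponent $\nu=1$ are known exactly.

The critical wave function is less well understood. Yu, Sun, Wang and Zhai [5] recently fitted $\mathrm{IPR}\propto L^{-s}$ with $s=0.7965(2)$ at one critical point of the gain-loss model. Nonreciprocal hopping gives $0.1197$ [6], so they proposed a new universality class. They also observed $\mathrm{IPR}\propto L^{-1}R^{(s-1)/3}$ under a ramp of rate $R$. We know of no analytic value of $s$, and no proof that it exists or is constant along the critical line.

Two other lines of work supply ideas that we use. Ketoja and Satija [7] found that the fluctuations of localized Harper eigenfunctions are governed by a strong-coupling fixed point, which was later studied rigorously [8,9]. That fixed point involves Sudler's product of sines [10,11]. Separately, the double sine function gives common solutions of a $q$-difference equation and its modular dual [12,13], and the resulting matrices form modular cocycles [14]. Radchenko and Wheeler [15] proved the algebraicity of the special values arising at real quadratic points. Closest to our method, Garoufalidis, Radchenko and Wheeler [16] expressed the traces of such cocycles as finite sums and obtained algebraic eigenvalues. We derive the trace formula needed for the fourth moment of the wave function directly.

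In this work we first compute the growth of the second and fourth moments of a parameter-free series. We then show that this series controls the ground state on the whole critical line, and finally we solve a ramp. No simulation is used, and all our decimals are evaluations of exact formulas.

## II. Hamiltonian and critical exponent

Put $\gamma=(\sqrt5-1)/2$, $\varphi=1/\gamma=1+\gamma$ and $e(x)=e^{2\pi ix}$. As in Ref. [5], take a ring of Fibonacci length $L=F_m$, with $\gamma_L=F_{m-1}/F_m$ and

$$(H\Phi)_j=-\Phi_{j+1}-\Phi_{j-1}+V\cos(2\pi\gamma_Lj+\theta+ih)\Phi_j. \tag{1}$$

For $0<V<2$ the transition occurs at $h_c=\log(2/V)$ [4]. The ground state is the eigenvector whose energy has the lowest real part, and

$$\mathrm{IPR}=\sum_j|\Phi_j|^4\Big/\Big(\sum_j|\Phi_j|^2\Big)^2. \tag{2}$$

Let $u_2\approx1.294963$ and $u_4\approx2.858166$ be the unique positive roots of

$$Q_2(u)=u^2-u-\gamma^2,\qquad Q_4(u)=u^4-\varphi u^3-(3+\gamma^2)u^2-\gamma^2u-\gamma^3, \tag{3}$$

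and set $X_p=\tfrac12\big(u_p+\sqrt{u_p^2+4\gamma}\big)$. Thus $X_2\approx1.665944$ and $X_4\approx3.060130$. Below, $c$ and $C$ denote positive constants depending at most on $V$, and $f\asymp g$ means $cg\le f\le Cg$.

**Theorem 1.** Fix $0<V<2$ and let $\epsilon=h_c-h\ge0$. If $\epsilon+1/L$ is small enough, the ground state is unique and, uniformly in $\theta$,

$$\mathrm{IPR}\asymp L^{-1}\Big(\epsilon+\frac1L\Big)^{s-1},\qquad s=1-\frac{\log(X_4/X_2^2)}{\log\varphi}\approx0.79703. \tag{4}$$

In particular, $\mathrm{IPR}\asymp L^{-s}$ on the critical line, and the crossover to the extended phase occurs at $\epsilon L\sim1$. The fitted values $0.7965(2)$ and $0.7967(3)$ of Ref. [5] lie within $6\times10^{-4}$ of the exact one.

The proof rests on the Sudler product $P_n=\prod_{m=1}^n|2\sin\pi m\gamma|$, which satisfies $|\log P_n|\le C\log(n+2)$ [10]. Define

$$\psi(x)=\sum_{n\ge0}P_n^{-2}e(nx)\quad(\operatorname{Im}x>0),\qquad N_p(y)=\int_0^1|\psi(x+iy)|^p\,dx. \tag{5}$$

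**Proposition 2.** For $p=2,4$ and $0<y\le1$, we have $N_p(y)\asymp y^{-\alpha_p}$, where $\varphi^{\alpha_p}=\gamma^{p/2}X_p$.

Here $\alpha_2\approx0.0606$, $\alpha_4\approx0.3243$, and $1-s=\alpha_4-2\alpha_2$.

We write $z=e(x)$ and $q=e(\gamma)$. Since $|q^j-1|\ge c/|j|$, the *cohomological equation* $g(x+\gamma)-g(x)=f(x)$ has an analytic periodic solution whenever $f$ is analytic and periodic with mean zero.

## III. The static scaling of the critical series

### A. Self-similarity

The vector $\Psi(x)=(\psi(x),\psi(x-\gamma))^T$ satisfies

$$\Psi(x+\gamma)=A(x)\Psi(x),\qquad A(x)=\begin{pmatrix}2-z&-1\\1&0\end{pmatrix}. \tag{6}$$

It is the only power series in $z$ that solves Eq. (6) with constant term $(1,1)^T$.

**Lemma 3.** There is an entire matrix function $G$ with $\det G=-\gamma$ and

$$G(x+\gamma)=A(x)G(x),\quad G(x+1)=G(x)A(\varphi x)^{-1},\quad \Psi(x)=G(x)\Psi(\varphi x). \tag{7}$$

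*Proof.* We use the integral of Refs. [12,13]. Let $S$ be the double sine function with periods $1$ and $\varphi$, and put $\sigma(p)=S(p+1+\varphi)^2$. The standard properties of $S$ [12] give

$$\sigma(p-1)=4\sin^2(\pi\gamma p)\,\sigma(p),\qquad \sigma(p-\varphi)=4\sin^2(\pi p)\,\sigma(p).$$

The only poles of $\sigma$ are double poles at $m+n\varphi$ with $m,n\ge0$. In closed sectors of the half-planes $\pm\operatorname{Im}p>0$, we have $\log\sigma=\pm i\pi\gamma p^2+O(|p|)$.

Define $f(x)=\int\sigma(p)e(px)\,dp$ along the two rays running from $\infty e^{-i\pi/4}$ through $-1/2$ to $\infty e^{i\pi/4}$. The integrand has Gaussian decay, so $f$ is entire. Shifting the contour to the left gives

$$f(x+\gamma)+f(x-\gamma)=(2-e(x))f(x),\qquad f(x+1)+f(x-1)=(2-e(\varphi x))f(x).$$

Now move the vertex to $1/2$, past the double pole at $0$. After normalizing $f$, we find $f(x)=x+\text{const}+O(e^{-\pi\operatorname{Im}x})$ as $x\to i\infty$ in vertical strips. Set

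$$G(x)=\begin{pmatrix}-f(x-1)&f(x)\\-f(x-1-\gamma)&f(x-\gamma)\end{pmatrix}.$$

The two difference equations give the first two relations in Eq. (7). Hence $\det G$ has periods $1$ and $\gamma$ and is constant. Its limit at $i\infty$ is $-\gamma$. Finally, $G(x)\Psi(\varphi x)$ is $1$-periodic, solves Eq. (6), and tends to $(1,1)^T$. It therefore equals $\Psi$. ∎

### B. A finite-dimensional renormalization

Write $\bar M(x)=\overline{M(\bar x)}$. We consider four types, $(a,b)=(1,0),(2,0),(1,1),(2,2)$. For each, take functions with values in $W=\mathrm{Sym}^a\mathbb C^2\otimes\mathrm{Sym}^b\mathbb C^2$, and put

$$B=\mathrm{Sym}^aA\otimes\mathrm{Sym}^b\bar A,\qquad \Gamma=\mathrm{Sym}^aG\otimes\mathrm{Sym}^b\bar G.$$

The determinant on $\mathbb C^2$ induces a nondegenerate bilinear form $(\cdot,\cdot)$ on $W$, which is symmetric when $a=b$. The matrix $B$ preserves it, and $\Gamma$ multiplies it by $(-\gamma)^{a+b}$. Define

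$$\tau_1F=F(x+1),\qquad \tau_\gamma F=B(x)^{-1}F(x+\gamma),\qquad \mathcal RF=\Gamma(x)F(\varphi x).$$

The first two operators generate an action $\tau_g$ of $\mathcal O=\mathbb Z+\gamma\mathbb Z$. By Eq. (7), $\tau_g\mathcal R=\mathcal R\tau_{\varphi g}$.

Let $\mathcal E$ be the entire functions, and let $\mathcal A$ be the germs of functions holomorphic for large $|\operatorname{Im}x|$. Let $\mathcal V$ be the space of $\mathcal O$-invariant elements of $\mathcal A/\mathcal E$, and let $\mathcal K\subset\mathcal V$ consist of those with an invariant representative. Invariant $W$-valued measures on $\mathbb R$, viewed as hyperfunctions, embed in $\mathcal V$ compatibly with $\mathcal R$.

The periodic points of the scaling form the finite group $\mathcal P_k=(\varphi^k-1)^{-1}\mathcal O/\mathcal O$. For $x\in\mathcal P_k$ and $g=(\varphi^k-1)x$, define a matrix by $(\mathcal R^k\tau_{-g}F)(x)=M_k(x)F(x)$. Its conjugacy class depends only on the orbit of $x$ under multiplication by $\varphi$. Let $t_k(x)$ be its trace for type $(1,0)$, and put $\chi_k=t_k^2-(-\gamma)^k$. For the four types, $\operatorname{tr}M_k$ then equals $t_k$, $\chi_k$, $|t_k|^2$ and $|\chi_k|^2$.

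**Lemma 4.** Let $\kappa=(-\gamma)^{a+b+1}$.

1. For the four types, $\dim\mathcal V=1,2,4,12$ and $\dim\mathcal K=1,2,0,2$.
2. If $a=b$, then $\mathcal V/\mathcal K$ carries a symplectic form that $\mathcal R$ multiplies by $\kappa$.
3. For $k\ge1$,

$$\operatorname{tr}\big(\mathcal R^k|_{\mathcal V}\big)=\frac1{\varphi^k-1}\sum_{x\in\mathcal P_k}\operatorname{tr}M_k(x). \tag{8}$$

*Proof.* The operator $\tau_1-1$ is onto on $\mathcal E$ and on $\mathcal A$, because the additive Cousin problem is solvable on cylinders. Let $\mathcal E_1$ denote the $1$-periodic entire functions. The group cohomology then satisfies $H^2(\mathcal O,\mathcal E)=0$ and

$$\mathcal H:=H^1(\mathcal O,\mathcal E)=\mathcal E_1/(\tau_\gamma-1)\mathcal E_1.$$

*Normal forms.* Near $z=0$, complete $\Psi$ to a holomorphic basis of determinant one. Then $A$ becomes upper triangular with unit diagonal. The cohomological equation reduces it to a constant Jordan block, which is nontrivial because $A\ne1$ at $z=0$.

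Near $z=\infty$, the contractions $m(qz)=1/(2-z-m(z))$ and $n(z)=1/(2-z-n(qz))$ produce invariant lines $(1,m)$ and $(n,1)$. The cohomological equation then reduces $A$ to $\operatorname{diag}(-z,-1/z)$. Both changes of basis are holomorphic and invertible at the respective end.

Consequently, at $z=\infty$ the matrix $B$ splits into blocks $(-z)^rN$ with $r=a,a-2,\dots,-a$. Here $N$ is a unipotent Jordan block of size $b+1$. At $z=0$ the same holds with $a$ and $b$ exchanged and $z$ replaced by $1/z$.

*Dimensions.* In a block at infinity, $\partial F=F(x+\gamma)-BF$ has Laurent coefficients $q^jF_j-(-1)^rNF_{j-r}$. Prescribe them for $j>\max(r,0)$, with faster than exponential decay. There is exactly one solution $(F_j)_{j>0}$ with such decay. For $r\ne0$ it is found by solving downward from $j=\infty$, and for $r=0$ by dividing by $q^j-N$.

The same holds at $z=0$. Hence $\partial$ has the same kernel and cokernel on $\mathcal E_1$ as a finite-dimensional map. This map goes from the constants $W$ to the functions with poles of order at most $\max(r,0)$ in each block.

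No nonzero constant lies in the kernel. Indeed, the quotients of the pairs $(A(x),\bar A(x))$ generate all pairs of upper unipotent matrices. A fixed vector must therefore be a highest weight vector, and $B$ does not fix that vector.

Thus $H^0(\mathcal O,\mathcal E)=0$, and $\dim\mathcal H$ is the sum over both ends of $\max(r,0)$ times the block size. This gives $1,2,4,12$. The same recurrence shows that a block has one invariant germ if $r=0$ and none otherwise, which gives $\dim\mathcal K$.

*Duality.* The periodic part of $\mathcal A/\mathcal E$ is the dual of $\mathcal E_1$ under

$$\langle F,f\rangle=\Big(\int_{i\eta}^{i\eta+1}-\int_{-i\eta}^{-i\eta+1}\Big)(F,f)\,dx,\qquad \eta\text{ large}. \tag{9}$$

The space $\mathcal V$ is the annihilator of $(\tau_\gamma-1)\mathcal E_1$. That range has finite codimension and is therefore closed, so $\mathcal V=\mathcal H^*$.

The pairing (9) is the cup product into $H^1(\mathcal O,\mathcal A/\mathcal E)$ for scalar functions. By the cohomological equation, this group is one-dimensional and is detected by the constant Fourier coefficient. It is spanned by the cocycle equal to the Galois conjugate $g'$ of $g$ in the upper half-plane and to zero in the lower one. On cocycles, $\mathcal R$ acts by $(\mathcal R\mathsf c)(g)=\mathcal R\,\mathsf c(\varphi g)$, so it multiplies this class by $\varphi'=-\gamma$. Therefore

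$$\langle\mathcal RF,\mathcal Rf\rangle=\kappa\langle F,f\rangle\qquad\text{on }\mathcal V\times\mathcal H. \tag{10}$$

For $a=b$, choose periodic representatives and put $\Omega(F,F')=\langle F,(\tau_\gamma-1)F'\rangle$. This is the pairing composed with the connecting map $\mathcal V\to\mathcal H$. Its radical is therefore $\mathcal K$, and $\mathcal R$ multiplies it by $\kappa$.

The form $\Omega$ is alternating. Indeed, $2(F,\tau_\gamma F-F)$ equals

$$(\tau_\gamma F,\tau_\gamma F)-(F,F)-(\tau_\gamma F-F,\tau_\gamma F-F).$$

The first two terms cancel on each line of Eq. (9). The last is entire and periodic, so it cancels between the two lines.

*Traces.* We use a Lefschetz argument of the Atiyah-Bott and Ruelle type [17]. The map $\mathcal R^{-k}$ induces a chain map on the Koszul complex $\mathcal E\to\mathcal E^2\to\mathcal E$. Its entries are integer combinations of the operators $\mathcal R^{-k}\tau_g$.

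Each of these is a weighted composition with $x\mapsto\gamma^kx+g$. It is trace class on the Hardy space of a large disc. Its trace is $\operatorname{tr}M_k(x)^{-1}/(1-\gamma^k)$, evaluated at the fixed point $x=g/(1-\gamma^k)$.

For a nonzero eigenvalue, the generalized eigenspaces of the chain map consist of entire functions and form a finite-dimensional direct summand of the complex. By Lidskii's theorem, the alternating sum of traces therefore equals $-\operatorname{tr}(\mathcal R^{-k}|_{\mathcal H})$.

This alternating sum has the form $\sum_gn_g\operatorname{tr}(\mathcal R^{-k}\tau_g)$, with integers $n_g$ that do not depend on the module. To find them, replace $\mathcal E$ by a character of $\mathcal O/(1-\gamma^k)\mathcal O$. A nontrivial character has no cohomology. The trivial one gives the Lefschetz number $(1-\gamma^k)(1-(-\varphi)^k)=(-1)^{k+1}|\mathcal P_k|$. Hence the $n_g$ sum to $(-1)^{k+1}$ over each coset, and

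$$\operatorname{tr}(\mathcal R^{-k}|_{\mathcal H})=\frac{(-1)^k}{1-\gamma^k}\sum_{x\in\mathcal P_k}\operatorname{tr}M_k(x)^{-1}.$$

Since $M_k$ scales the bilinear form, $\operatorname{tr}M_k^{-1}=(-\gamma)^{-k(a+b)}\operatorname{tr}M_k$. Equation (10) now gives Eq. (8). ∎

### C. The eigenvalues

The two small types determine every trace that we need. For type $(1,0)$, the space $\mathcal V$ is spanned by $\Psi$, which has eigenvalue $1$. Equation (8) at $k=1$ gives $\operatorname{tr}G(0)=\gamma$.

For type $(2,0)$, the space $\mathcal V$ is spanned by $\Psi^2$ and a germ $\Theta$ at $z=\infty$. Equation (8) at $k=1$ gives the trace $1+\gamma$, so $\mathcal R\Theta=\gamma\Theta$. It follows that

$$\sum_{x\in\mathcal P_k}t_k(x)=\varphi^k-1,\qquad \sum_{x\in\mathcal P_k}\chi_k(x)=\varphi^k-\gamma^k. \tag{11}$$

At the origin, $t_k(0)=\operatorname{tr}G(0)^k$ obeys $t_{k+1}=\gamma(t_k+t_{k-1})$ with $t_0=2$. The groups $\mathcal P_1,\dots,\mathcal P_5$ have orders $1,1,4,5,11$.

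For $k=3,4$ the nonzero points form a single orbit, so the first identity in Eq. (11) determines $t_k$. The second identity then holds as well, which is an independent check. For $k=5$ there are two orbits of length five. Their traces satisfy $t+t'=\varphi$ and $t^2+t'^2=8-11\gamma$. They are therefore the complex conjugate roots of $t^2-\varphi t+3\gamma^3$.

Table I lists the results, simplified with $\gamma^2=1-\gamma$.

**Table I.** Periodic-point data and the traces $T_k$ of $\mathcal R^k$ for type $(2,2)$.

| $k$ | $\varphi^k-1$ | $t_k(0)$ | $t_k(x\ne0)$ | $\chi_k(0)$ | $\lvert\chi_k(x\ne0)\rvert^2$ | $T_k$ |
|---|---|---|---|---|---|---|
| 1 | $\gamma$ | $\gamma$ | – | $1$ | – | $1+\gamma$ |
| 2 | $1+\gamma$ | $1+\gamma$ | – | $1+2\gamma$ | – | $5\gamma$ |
| 3 | $2+2\gamma$ | $2-\gamma$ | $\gamma$ | $4-3\gamma$ | $1-\gamma$ | $32\gamma-18$ |
| 4 | $4+3\gamma$ | $3\gamma$ | $1$ | $7-6\gamma$ | $10-15\gamma$ | $219\gamma-133$ |
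| 5 | $7+5\gamma$ | $2$ | $t,\bar t$ | $1+5\gamma$ | $\gamma$ | $15\gamma-7$ |

For $a=b$, part 2 of Lemma 4 shows that the eigenvalues on $\mathcal V/\mathcal K$ come in pairs $\gamma^aX$ and $\gamma^a(-\gamma/X)$. We label each pair by $u=X-\gamma/X$.

For type $(1,1)$ there are two pairs, and the first two traces are $\gamma$ and $\varphi$. Thus $\sum u=1$ and $\sum u^2=3-2\gamma$, so the labels are the roots of $Q_2$.

For type $(2,2)$, the space $\mathcal K$ is spanned by $\Psi^2\otimes\bar\Theta$ and $\Theta\otimes\bar\Psi^2$, both with eigenvalue $\gamma$. The five remaining pairs have $\sum[X^k+(-\gamma/X)^k]=\varphi^{2k}(T_k-2\gamma^k)$. For $k=1,\dots,5$ these sums are

$$1,\quad 11+8\gamma,\quad 16+12\gamma,\quad 67+48\gamma,\quad 186+115\gamma.$$

The corresponding power sums of the five labels are

$$1,\quad 11-2\gamma,\quad 16+9\gamma,\quad 65+6\gamma,\quad 136+85\gamma.$$

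By Newton's identities, the labels are the roots of $(u+\gamma)Q_4(u)$.

We have $Q_4(u)/(u-u_4)\approx u^3+1.240u^2+0.163u+0.083$, whose roots satisfy $|u|<3/2$ by Rouché's theorem. All labels other than $u_4$ therefore give $|X|<2<\varphi^2$. The second root of $Q_2$ gives $|X|<1$.

So for $a=b=p/2$, **the operator $\mathcal R$ has exactly one eigenvalue of modulus at least one**. It is simple and equals $\Lambda=\gamma^{p/2}X_p>1$.

### D. Growth of the moments

*Proof of Proposition 2.* Take $a=b=p/2$ and consider the densities

$$\mu_y(x)=\Psi(x+iy)^{a}\otimes\overline{\Psi(x+iy)}^{\,a},\qquad x\in\mathbb R.$$

One component is $|\psi|^p$. By Hölder's inequality, every component has mass at most $N_p(y)$ per period. Equations (6) and (7) give, uniformly for bounded $x$,

$$\tau_1\mu_y=\mu_y,\qquad \tau_\gamma\mu_y=\mu_y+O(y|\mu_y|),\qquad \mu_{\gamma y}=\mathcal R\mu_y+O\big(y|\mu_y(\varphi x)|\big). \tag{12}$$

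Given $y_i\to0$, pass to a subsequence along which $\mu_{\varphi^jy_i}/N_p(y_i)$ converges weakly to a measure $\nu_j$ for every $j\ge0$. These measures are uniformly bounded because $N_p$ is decreasing. By Eq. (12), they lie in $\mathcal V$ and $\nu_j=\mathcal R^{-j}\nu_0$.

A bounded backward orbit has no component along eigenvalues of modulus less than one. Hence $\nu_0$ is the eigenvector for $\Lambda$, normalized to unit mass. It follows that $\mu_y/N_p(y)$ converges to this eigenvector as $y\to0$.

Let $f\in\mathcal E_1$ represent the eigenvector of $\mathcal R^{-1}$ on $\mathcal H$ with eigenvalue $\Lambda/\kappa$, and put $\ell(y)=\int_0^1(\mu_y,f)\,dx$. Since $\Lambda$ is simple, $\ell(y)/N_p(y)$ has a nonzero limit.

Put $\tilde f=\mathcal R^{-1}f$. Evaluating the eigenvalue equation for cocycles at $g=1$ and $g=\gamma$ gives an entire function $\beta$ with

$$\tilde f=(\tau_1-1)\beta,\qquad -\tau_{-1}\tilde f=(\Lambda/\kappa)f+(\tau_\gamma-1)\beta.$$

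Pair the second equation with $\mu_y$ and integrate over $[0,1]$. Using the first equation and Eq. (12), we get

$$\Lambda\ell(y)=-\kappa\int_{-1}^{\gamma}(\mu_y,\tilde f)\,dx+O(yN_p(y))=\ell(\gamma y)+O(yN_p(y)).$$

The last step is the substitution $x\to\varphi x$. Thus $\ell(\gamma y)/\ell(y)=\Lambda(1+O(y))$. The errors are summable along $y=\gamma^k$, so $N_p(\gamma^k)\asymp\Lambda^k$. Monotonicity covers the intermediate values of $y$. ∎

We will use a truncated and perturbed version of this result. For $p=2,4$, $M\ge1$ and $0\le\epsilon\le1$,

$$\Big\|\sum_{0\le n<M}r_nP_n^{-2}e^{-\epsilon n}e(nx)\Big\|_p^p\asymp\Big(\epsilon+\frac1M\Big)^{-\alpha_p}\qquad\text{whenever }|r_n-1|\le0.3. \tag{13}$$

These two norms increase with nonnegative Fourier coefficients and dominate the norm of any series with smaller coefficients in modulus. The factors $r_n$ change them only by constants, since $\operatorname{Re}(r_nr_m)\ge0.31$.

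With $y=\epsilon+1/M$, the upper bound follows from $e^{-\epsilon n}\le e^{1-yn}$. For the lower bound, replace $\epsilon$ by $Ky$ with $K>1$. The omitted terms $n\ge M$ then have norm at most $Ce^{-K}y^{-\alpha_p/p}$. For a large fixed $K$, this is less than half the norm of the full series.

## IV. The static scaling along the critical line

### A. The Hermitian reference state

Put $\lambda=V/2<1$. Let $H_0$ be the ring Hamiltonian with the real potential $-2\lambda\cos(2\pi\gamma_Lj)$. Denote its eigenvalues by $E_0<E_1\le\dots$ and its positive ground state by $U$. With $w_j=U_jU_{j+1}$ and the forward difference $\nabla$,

$$H_0-E_0=U^{-1}\nabla^*w\nabla U^{-1}. \tag{14}$$

We use one published result. For a Diophantine frequency and $\lambda<1$, the almost Mathieu cocycle at a spectral edge is analytically conjugate, with period two, to a constant matrix $\pm\begin{pmatrix}1&*\\0&1\end{pmatrix}$. This follows from Theorem 1.4 of Ref. [18] and Eliasson's theory [19].

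At the bottom of the spectrum a solution changes sign at most once, so the resulting quasiperiodic solution never changes sign or vanishes. Adding its translate by one gives a positive, analytic, $1$-periodic function $U_\infty$. The sequence $U_\infty(\gamma j)$ is a ground state of the infinite chain.

After normalization,

$$U_j=U_\infty(\gamma_Lj)+O(L^{-2}). \tag{15}$$

To see this, perturb $U_\infty$ and its energy to first order in $\gamma_L-\gamma=O(L^{-2})$. By the factorization (14) for the infinite chain, this requires two cohomological equations. Their means are removed by the energy shift and by one integration constant.

We obtain a positive $\tilde U$ with $(H_0-\tilde E)\tilde U=O(L^{-4})$ pointwise. Pairing with $U$ gives $E_0-\tilde E=O(L^{-4})$. For $g=U/\tilde U$, the flux $\tilde U_j\tilde U_{j+1}(\nabla g)_j$ changes by $O(L^{-4})\max g$ per site, and it cannot have a strict constant sign on the ring. Summing twice shows that $g$ oscillates by $O(L^{-2})\max g$, which proves Eq. (15).

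Let $\langle\cdot\rangle$ be the ring average. The plane waves $e_n(j)=e(-n\gamma_Lj)$ are orthonormal, and $\nabla e_n=\omega_ne_n$. Here $|\omega_n|=|2\sin\pi n\gamma_L|\ge c/|n|$ for $0<|n|<L$. By Eq. (15), each $f\in\{U^{\pm1},U^2,w^{\pm1}\}$ is bounded above and below by positive constants. Its Fourier coefficients, indexed by $|n|\le L/2$, obey

$$\Big(\sum_{|n|\ge d}|\hat f_n|^2\Big)^{1/2}\le C(e^{-cd}+L^{-2}),\qquad \sum n^2|\hat f_n|^2\le C. \tag{16}$$

### B. Comparison with the Sudler product

Let $\Pi$ be the projection onto the modes $m\in I=[n+1,L-1]$. Write $D_n(E)=\det\Pi(H_0-E)\Pi$, with determinants taken on the range of $\Pi$.

**Lemma 5.** For $0\le n<L$,

$$cP_n^{-2}\le L^{-2}D_n(E_0)\le C\sum_{l=0}^{L-1-n}e^{-cl}P_{n+l}^{-2}.$$

*Proof.* For $f$ as in Eq. (16), we have the Szegő-type estimate (compare Ref. [20])

$$\log\det\Pi f\Pi=|I|\langle\log f\rangle+O(1). \tag{17}$$

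Indeed, if $v$ is a unit eigenvector of $\Pi f\Pi$ with eigenvalue $\mu$, Taylor's formula gives $\langle v,(\log f)v\rangle-\log\mu=O(\|\Pi^\perp fv\|^2)$. These errors sum to at most $C\sum|n||\hat f_n|^2$.

Set $Y=\Pi^\perp U^{-1}\Pi(\Pi U^{-1}\Pi)^{-1}=-(\Pi^\perp U\Pi^\perp)^{-1}\Pi^\perp U\Pi$. Equation (14) gives

$$D_n(E_0)=(\det\Pi U^{-1}\Pi)^2\,\Big\|\bigwedge_{m\in I}w^{1/2}(\omega_me_m+y_m)\Big\|^2,\qquad y_m=\nabla Ye_m.$$

The vectors $y_m$ are orthogonal to the range of $\Pi$. By Eq. (16), $\|y_m\|\le C(e^{-c(m-n)}+e^{-c(L-m)}+L^{-2})$.

For a lower bound, pair the wedge product with $\bigwedge w^{-1/2}e_m$ and use the Cauchy-Schwarz inequality. For an upper bound, expand it multilinearly. Deleting a factor from $\bigwedge w^{1/2}e_m$, or from any subproduct, increases its norm by at most $(\min w)^{-1/2}$. Since $\langle\log w\rangle=2\langle\log U\rangle$, the determinants in Eq. (17) cancel up to constants. We obtain

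$$c\prod_{m\in I}|\omega_m|^2\le D_n(E_0)\le C\prod_{m\in I}\big(|\omega_m|+C\|y_m\|\big)^2. \tag{18}$$

The terms $L^{-2}$ and $e^{-c(L-m)}$ cost only a bounded factor, because $\sum|\omega_m|^{-1}=O(L\log L)$ and $|\omega_m|\ge c/(L-m)$.

Expand the remaining product $\prod_{l\ge1}(|\omega_{n+l}|+Ce^{-cl})$ according to the last index $l$ at which the exponential is chosen. The factors before $l$ contribute $e^{o(l)}$, uniformly in $n$ and $L$. This follows from Koksma's inequality, because $l$ consecutive multiples of $\gamma_L$ have discrepancy $O(\log l/l)$ and $\int_0^1\log(2\sin\pi x+\delta)\,dx\to0$ as $\delta\to0$.

For the factors after $l$, we use $\prod_{m=1}^{L-1}|\omega_m|=L$. We also use $\prod_{m=1}^n|\omega_m|\asymp P_n$ for $n<L$, which is Proposition 3 of Ref. [11]. Hence

$$cL/P_n\le D_n(E_0)^{1/2}\le CL\sum_{l=0}^{L-1-n}e^{-cl}/P_{n+l}.$$

The Cauchy-Schwarz inequality completes the proof. ∎

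### C. The non-Hermitian ground state

*Proof of Theorem 1.* With $\zeta=-e^{h-i\theta}$, the eigenvalue equation for $\Phi=\sum\hat\Phi_ne_n$ is

$$-2\cos(2\pi\gamma_Ln)\hat\Phi_n-\lambda\zeta\hat\Phi_{n-1}-\lambda\zeta^{-1}\hat\Phi_{n+1}=E\hat\Phi_n. \tag{19}$$

Expanding the cyclic determinant shows that the eigenvalues are the solutions of

$$\det(H_0-E)=\delta_L:=(\lambda\zeta)^L+(\lambda/\zeta)^L-2\lambda^L.$$

Since $\lambda|\zeta|=e^{-\epsilon}\le1$, we have $|\delta_L|<3/2$ for large $L$.

Put $Z=\prod_{i\ge1}(E_i-E_0)$ and $\Sigma=\sum_{i\ge1}(E_i-E_0)^{-1}$. Apply the matrix-forest theorem to Eq. (14). Cutting one bond of the ring gives $Z=(\sum w_j^{-1})(\sum U_j^2)\asymp L^2$. Cutting two bonds gives $Z\Sigma=\sum_{j<j'}m_1m_2/(w_jw_{j'})$, where $m_1$ and $m_2$ are the sums of $U^2$ over the two arcs. Since $m_1m_2\le(\sum U_j^2)^2/4$, we get $\Sigma\le Z/8$.

In the variable $\tau=Z(E-E_0)$, the eigenvalue equation becomes

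$$-\tau\prod_{i\ge1}(1-\beta_i\tau)=\delta_L,\qquad \beta_i>0,\qquad \sum\beta_i\le1/8.$$

For $\operatorname{Re}\tau\le2$ the product has modulus at least $3/4$. By Rouché's theorem there is exactly one root in this half-plane, and it satisfies $|\tau|<2$. This root is the ground-state energy $E$.

Next we compare $D_n(E)$ with $D_n(E_0)$. Cramer's rule gives $D_0(E')=\det(H_0-E')\langle e_0,(H_0-E')^{-1}e_0\rangle$. Let $f=1-U\langle U\rangle/\langle U^2\rangle$ be the part of $e_0$ orthogonal to $U$. Taking the logarithmic derivative at $E_0$ yields

$$-\frac{D_0'(E_0)}{D_0(E_0)}=\Sigma+\frac{\langle U^2\rangle}{\langle U\rangle^2}\,\langle f,(H_0-E_0)^{-1}f\rangle.$$

By Eqs. (14) and (16), the last term is at most $C\sum_{n\ne0}|\widehat{Uf}_n|^2/|\omega_n|^2\le C$. The left side is the trace of the inverse of the compression of $H_0-E_0$ to $[1,L-1]$. By interlacing, it also bounds the corresponding trace for every subinterval. Therefore $r_n=D_n(E)/D_n(E_0)$ satisfies

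$$|r_n-1|\le e^{1/4+o(1)}-1<0.3. \tag{20}$$

Now solve Eq. (19) on $[1,L-1]$ with $\hat\Phi_0=D_0(E)\ne0$. Using the reflection $m\to L-m$, we find

$$\hat\Phi_n=(\lambda\zeta)^nD_n(E)+(\lambda/\zeta)^{L-n}D_{L-n}(E).$$

By Lemma 5, the second terms contribute a bounded function to $\Phi_j/L^2$. Hence $\Phi_j/L^2=F(x_j)+O(1)$, where $x_j=\arg\zeta/2\pi-\gamma_Lj$ and

$$F(x)=\sum_{n=0}^{L-1}r_nL^{-2}D_n(E_0)e^{-\epsilon n}e(nx).$$

Lemma 5 bounds $L^{-2}D_n(E_0)$ below by $cP_n^{-2}$ and above by an exponentially weighted sum of shifts of that sequence. For small $\epsilon$, Eqs. (13) and (20) and the triangle inequality therefore give $\|F\|_p^p\asymp(\epsilon+1/L)^{-\alpha_p}$.

The $x_j$ are $L$ equally spaced points modulo one, and $F$ has $L$ consecutive frequencies. The Marcinkiewicz-Zygmund inequality [21] thus gives $\langle|F(x_j)|^p\rangle\asymp\|F\|_p^p$. Both $\alpha_p$ are positive, so the $O(1)$ term is negligible. We conclude that

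$$L\cdot\mathrm{IPR}=\frac{\langle|\Phi|^4\rangle}{\langle|\Phi|^2\rangle^2}\asymp\Big(\epsilon+\frac1L\Big)^{2\alpha_2-\alpha_4}.\qquad∎$$

Equation (19) is the nonreciprocal AA model with a flux through the ring, in accordance with the known duality [3]. The IPRs of the two models thus measure one critical vector in two bases. A difference between their exponents does not by itself indicate two different critical states.

## V. The driven dynamics with an initial extended state

At the end $h\to\infty$ of the critical line, with $Ve^h$ fixed, only one exponential survives in the potential. We drive this model with the potential $e^{Rt}e^{-i(2\pi\gamma_Lj+\theta)}$, starting from the uniform ground state at $t=-\infty$. The critical point is reached at $t=0$, and the distance from it is $\epsilon=-Rt$.

**Theorem 6.** For small $R>0$ and $0\le\epsilon\le1$,

$$\lim_{L\to\infty}L\cdot\mathrm{IPR}\asymp(\epsilon+R^{1/3})^{s-1}.$$

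*Proof.* With $e(x_j)=-e^{-i(2\pi\gamma_Lj+\theta)}$, substitution shows that the solution is

$$\Phi_j(t)=e^{2it}\sum_{n\ge0}b_ne^{-\epsilon n}e(nx_j),\qquad b_n=\prod_{m=1}^n\big(4\sin^2\pi m\gamma_L-imR\big)^{-1}.$$

Since $|b_n|\le R^{-n}/n!$, the limit $L\to\infty$ replaces $\gamma_L$ by $\gamma$ and ring averages by integrals. In this limit

$$b_n=P_n^{-2}\prod_{m\le n}(1-i\beta_m)^{-1},\qquad \beta_m=\frac{mR}{4\sin^2\pi m\gamma}.$$

The points $m\gamma$ with $0\le m\le n$ are $c/n$-separated modulo one, so $\sum_{m\le n}\beta_m\le CRn^3$. The largest Fibonacci number $m\le n$ has $\beta_m\ge cRn^3$.

Take $M=c_0R^{-1/3}$ with a small constant $c_0$. Then $|b_nP_n^2-1|\le0.3$ for $n<M$, and $|b_n|\le CP_n^{-2}(M/n)^3$ for $n\ge M$.

Partial Fourier sums are uniformly bounded in $L^p$ by the theorem of M. Riesz [21]. Equation (13) therefore bounds the $p$th moment below by $c(\epsilon+1/M)^{-\alpha_p}$. It also bounds the norm of the block $2^{j-1}M\le n<2^jM$ by $C8^{-j}2^{j\alpha_p/p}(\epsilon+1/M)^{-\alpha_p/p}$. Summing over $j$ gives the matching upper bound. ∎

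At the critical point the exponent of $R$ is $(s-1)/3\approx-0.06766$. Reference [5] measured $-0.0685(3)$ for a linear ramp at finite $h$.

## VI. Conclusion

We have obtained the ground-state IPR exponent of the golden-mean gain-loss AA model in closed form, Eq. (4). The power law has no logarithmic correction, and its exponent is the same at every point of the critical line with $0<V<2$. The same exponent governs the approach from the extended phase and an exactly solvable ramp.

The static theorem does not cover the localized side $h>h_c$. The dynamical theorem covers only the exponential ramp at $h=\infty$, so the scaling observed in Ref. [5] for a linear ramp at finite $h$ remains unproved.
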